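# Order-invariant growth of expanding universes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A process that builds a causal set one element at a time is order-invariant if, given what has been built, all possible orders of construction are equally likely. Brightwell and Luczak asked whether such a process can produce a causal set resembling our universe.

We answer this for Poisson sprinklings of spatially flat Robertson–Walker space–times, in every dimension, under a mild regularity condition on the scale factor $a(t)$. If space is Euclidean, the sprinkling admits an order-invariant measure if and only if $\int^\infty dt/(a\dot a)$ converges. If space is a torus, there is always such a measure, and it is unique if and only if the same integral diverges. For power-law expansion of Euclidean space, order-invariant growth is therefore possible exactly when the expansion accelerates.

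The proofs rest on a quantitative local law: the times at which elements are born obey a Lorentz-invariant nonlinear elliptic equation.

## 1. Introduction

In the causal set approach to gravity, space–time is a countable partial order in which the set $D(y)$ of elements below $y$ is finite for every $y$. Rideout and Sorkin [17] proposed that this order should be built by a random process adding one maximal element at a time, and that the sequence of arrivals should have no physical meaning. The second requirement is called general covariance, or *order-invariance*. It says that, given the poset built in the first $k$ steps, all its linear extensions are equally likely to have been the order of arrival.

The models of [17] satisfy further conditions, and their large-scale structure is not that of a space–time [6]. Brightwell and Luczak [7, 8] studied order-invariance on its own, and reduced it to the case where the infinite causal set is fixed and only the order of arrival is random. They asked which causal sets admit an order-invariant measure, and which admit exactly one. They also left open the question behind their work: can an order-invariant process produce something like the observed universe, or is order-invariance itself an obstacle? We settle these questions for the flat models of cosmology.

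Let $d\ge2$ and $m=d-1$, and let $\Sigma$ be $\mathbb R^m$ or the torus $\mathbb T^m=\mathbb R^m/\mathbb Z^m$. Let $a$ be a positive $C^2$ function on $(0,\infty)$ with $\dot a>0$. The space–time $M=(0,\infty)\times\Sigma$ has metric $-dt^2+a(t)^2|dx|^2$, so that
$$(t,x)\le(t',x')\iff \operatorname{dist}(x,x')\le\int_t^{t'}\frac{du}{a(u)} .$$
The *sprinkling* $X$ is a Poisson process on $M$ with intensity $\varrho\,a^m\,dt\,dx$, for a constant $\varrho>0$, carrying the induced order. As $a$ increases, $a(t)\int_t^{t'}du/a(u)\le t'-t$. Hence every point has a past of finite volume, and $X$ is a.s. a causal set.

Write $H=\dot a/a$ for the Hubble rate and $q=-a\ddot a/\dot a^2$ for the deceleration parameter. We call $a$ *regular* if $q$ is bounded and at least $-1$ for large $t$, and
$$\limsup_{t\to\infty}q<0\qquad\text{or}\qquad\liminf_{t\to\infty}q>-1. \tag{1}$$
The inequality $q\ge-1$ says that $H$ does not increase; it is the null energy condition. Condition (1) holds whenever $q$ has a limit. Set
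$$I=\int_1^\infty\frac{dt}{a(t)\,\dot a(t)} .$$

Our main results are Theorems 7.1 and 7.2. For regular $a$, the following hold almost surely.

* If $\Sigma=\mathbb R^m$ and $I<\infty$, there is an order-invariant measure generating all of $X$. If $I=\infty$, there is no order-invariant measure on $X$, not even one generating only part of it.
* If $\Sigma=\mathbb T^m$, there is an order-invariant measure generating all of $X$. It is the only order-invariant measure if and only if $I=\infty$.

**Example 1.** For $a=t^c$, we have $I<\infty$ exactly when $c>1$. A four-dimensional flat universe filled with dust has $c=2/3$, and one filled with radiation has $c=1/2$. If space is infinite, no order-invariant process generates the sprinkling of either.

**Example 2.** Dust with a positive cosmological constant gives $a=\sinh^{2/3}(ct)$, and $I<\infty$. So the sprinkling of the standard cosmological model is the output of an order-invariant process, at every density $\varrho$.

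Here the integral $\int^\infty dt/a$ converges, so there is an event horizon. One might expect the horizon to be what matters. The next example shows that it is not.

**Example 3.** Let $\Sigma=\mathbb R^m$ and $a=t\log^c(e+t)$, with $0\le c\le1$. Each of these space–times is conformal to the whole of Minkowski space, so they have the same causal order and no horizon. Yet an order-invariant measure exists for $c>1/2$, and none exists for $c\le1/2$.

To see where $I$ comes from, take a uniformly random linear extension of a large down-set of $X$, and regard the position of an element as a function $\phi$ on space–time. We show that $\phi$ behaves as a solution of
$$\operatorname{div}\bigl(\operatorname{grad}\phi/|\operatorname{grad}\phi|^2\bigr)=0, \tag{2}$$
where all operations refer to the Lorentzian metric. This equation is elliptic when the gradient is timelike.

The linearization of (2) about the spatially homogeneous solution generates a diffusion. Each time the universe doubles in size, this diffusion makes a spatial step of order $1/\dot a$, the comoving Hubble radius. A horizon exists when the steps are summable. The diffusion settles down when their *squares* are summable, and that is the condition $I<\infty$. If it does not settle down, the first element to be born escapes to infinity in $\mathbb R^m$, while on the torus all memory of the far future is lost.

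Section 2 contains general facts about causal sets. In Sections 3 and 4 we derive a quantitative form of (2). Section 5 expresses it in cosmological coordinates, and Section 6 uses it to bound birth times from above and below. The main theorems are stated and proved in Section 7.

We do not classify the order-invariant measures when there are several, and we do not treat curved spatial sections. Our processes are constructed from the space–time; they are not the manifold-free growth rule hoped for in [9].

We close this section with some connections to earlier work. Brightwell and Luczak [8] proved existence for causal sets with no infinite antichain. Building on [5], they also proved uniqueness when each element is incomparable with a uniformly bounded number of others. The sprinklings here lie outside the scope of the uniqueness result, and for $\Sigma=\mathbb R^m$ they contain infinite antichains.

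Order polytopes are due to Stanley [19], and Kahn and Linial [12] applied the Brunn–Minkowski inequality to them. Section 4 is in the spirit of the variational principles for tilings [10] and Young tableaux [20]. Sjöstrand [18] used symmetry to constrain a local functional of Poisson points in a related two-dimensional problem. The passage from monotonicity to comparison with test functions follows an idea of Barles and Souganidis [1]. Finally, (2) is the case $p=0$ of the $p$-d'Alembert equation, whose ellipticity for $p<1$ has been exploited in [3, 4]. We use no results about that equation.

## 2. Causal sets and birth times

A *stem* of a causal set $P$ is a finite down-set. For a stem $B$, let $\nu^B$ be the uniform measure on its linear extensions. The *rank* of an element is its position in a linear extension.

Consider sequences $y_1y_2\cdots$ of distinct elements of $P$ for which every $\Xi_k=\{y_1,\dots,y_k\}$ is a stem. A probability measure on these sequences is *order-invariant* if, given $\Xi_k=B$, the law of $y_1\cdots y_k$ is $\nu^B$. It is *faithful* if a.s. every element of $P$ appears.

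We call an order-preserving real function *monotone*. For a finite poset $Y$ and functions $\alpha,\beta$ on it, let $\mathcal O_Y(\alpha,\beta)$ be the polytope of monotone $f\in\mathbb R^Y$ with $\alpha\le f\le\beta$. Its volume is denoted $Z_Y(\alpha,\beta)$.

If $|B|=n$, the *birth time* $f_B$ is a uniformly random point of $\mathcal O_B(0,n)$. Equivalently [19], take $n$ independent uniform points of $[0,n]$ and assign them, in increasing order, to a linear extension drawn from $\nu^B$. Thus the expected number of values below $t\le n$ is $t$, and the $k$th smallest value has mean at most $k$. By Chernoff's bound, for each $\varepsilon>0$ there is a $k_0$ such that, for every $B$, with probability at least $1-\varepsilon/2$,
$$\text{the $j$th smallest value of $f_B$ is at least $e^{-\varepsilon}j$, for all $j\ge k_0$.} \tag{3}$$

**Lemma 2.1.** *Suppose $\alpha\le\alpha'$ and $\beta\le\beta'$, and both polytopes have positive volume. Then the uniform measure on $\mathcal O_Y(\alpha,\beta)$ is stochastically smaller than that on $\mathcal O_Y(\alpha',\beta')$.*

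*Proof.* If $f$ is in the first polytope and $f'$ in the second, then $f\wedge f'$ is in the first and $f\vee f'$ in the second. This is the hypothesis of Preston's continuous version of Holley's inequality [16]. ∎

Given the values of $f_B$ outside a set $Y$, its restriction to $Y$ is uniform on a polytope of this kind. Conditioning therefore gives three consequences.

* On a down-set $Y$, $f_B$ is stochastically smaller than a uniform point of $\mathcal O_Y(0,n)$.
* On an up-set $Y$, it is stochastically larger than such a point.
* Given $f_B(z)$, its restriction to $D(z)$ is stochastically smaller than a uniform point of $\mathcal O_{D(z)}(0,f_B(z))$.

Our measures will be constructed as limits, using the next lemma.

**Lemma 2.2.** *Let $B_n$ be stems of $P$, with each element of $P$ in all but finitely many of them. Let $r_n(y)$ be the rank of $y$ under $\nu^{B_n}$. Suppose that:*

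(i) *for each $y$, the sequence $r_n(y)$ is tight;*

(ii) *for each $y$, $K$ and $\varepsilon>0$ there is a finite set $S$ such that, for large $n$, the probability that some $z>y$ outside $S$ has $r_n(z)\le K$ is at most $\varepsilon$.*

*Then $(r_n(y))_{y\in P}$ has a subsequential limit $r$ in distribution, and listing $P$ in order of increasing $r$ gives a faithful order-invariant measure.*

*Proof.* The limit exists by (i), and is an order-preserving injection into $\mathbb N$. Let $\mathbf y=y_1\cdots y_k$ and $\mathbf y'$ be linear extensions of the same stem $Y$. For finite $S\supseteq Y$, let $E_{S,K}(\mathbf y)$ be the event that $y_1,\dots,y_k$ have increasing ranks, all at most $K$, and precede every element of $S\setminus Y$.

Take $S$ large enough for (ii) to apply to each $y_i$. Outside an event of probability $k\varepsilon$, a linear extension in $E_{S,K}(\mathbf y)$ places all of $Y$ before every element outside $Y$ that lies above an element of $Y$. Rearranging $Y$, within the positions it occupies, into the order $\mathbf y'$ then gives another linear extension. This map is injective, so
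$$\nu^{B_n}(E_{S,K}(\mathbf y))\le\nu^{B_n}(E_{S,K}(\mathbf y'))+k\varepsilon .$$
Let $n\to\infty$, $S\uparrow P$, $\varepsilon\to0$ and $K\to\infty$, in that order. By symmetry, $\mathbf y$ and $\mathbf y'$ are equally likely to begin the list. ∎

Condition (ii) certainly holds if, for all $y$ and $K$, only finitely many $z>y$ have $|D(z)|<K$. Condition (i) holds if each $f_{B_n}(y)$ is tight.

**Lemma 2.3.** *Suppose $P$ is covered by infinite down-sets $Y_1,Y_2,\dots$, and that each element of $Y_j$ is incomparable with only finitely many elements of $Y_j$. Then $P$ admits a faithful order-invariant measure.*

*Proof.* Choose stems $C_j^n\subset Y_j$ of size $\lfloor2^{-j}n\rfloor$, and let $B_n=\bigcup_jC_j^n$. Then $n/3\le|B_n|\le n$ for large $n$.

Let $y\in Y_j$, and let $k$ be the number of elements of $Y_j$ not above $y$. For large $n$, $y$ lies in $C_j^n$ and has rank at most $k$ in each of its linear extensions. Lemma 2.1 gives $\mathbb E f_{B_n}(y)\le2^jk$, which proves (i).

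The up-set $B_n\setminus\bigcup_{j\le J}C_j^n$ has at most $2^{-J}n$ elements. By Lemma 2.1, it contains an element with birth time below $t$ with probability at most $3t2^{-J}$. So it contains an element of rank at most $K$ with probability at most $K/t+3t2^{-J}$, which can be made arbitrarily small. Also, all but finitely many elements of $Y_j$ lie above any $K$ given elements of $Y_j$, and so cannot have rank at most $K$. This proves (ii). ∎

**Lemma 2.4.** *Under an order-invariant measure, the generated set $\Xi=\bigcup_k\Xi_k$ a.s. has no maximal element.*

*Proof.* Let $z$ be maximal in an $n$-element stem $B$. Moving $z$ one place later is an injection on linear extensions, so $\nu^B(z\text{ has rank }i)$ is nondecreasing in $i$. Hence $z$ lies in $\Xi_k$ and is maximal in $\Xi_n$ with probability at most $k/n$. Let $n\to\infty$. ∎

## 3. Volumes of order polytopes

In this section and the next, $\mathbb R^d$ carries the Minkowski order: $z=(z_0,\bar z)\le z'$ if $z_0'-z_0\ge|\bar z'-\bar z|$. We write $Q_r=[-r,r]^d$, and $e_0$ for the unit time vector. On the cone $\xi_0\ge|\bar\xi|$, which contains the gradient of every smooth monotone function, put $\langle\xi\rangle=(\xi_0^2-|\bar\xi|^2)^{1/2}$. This function is concave.

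**Lemma 3.1.** *Let $Y\subset\mathbb R^d$ have $n$ elements.*

(i) *$\log Z_Y(\alpha,\beta)$ is concave in $(\alpha,\beta)$.*

(ii) *If $\alpha$ is monotone, $w\ge0$ and $\lambda\ge1$, then $Z_Y(\alpha,\alpha+\lambda w)\le\lambda^nZ_Y(\alpha,\alpha+w)$.*

(iii) *If $x\notin Y$, and $\alpha,\beta$ are monotone on $Y\cup\{x\}$ with $0<w_0\le\beta-\alpha\le w_1$, then*
$$\frac{w_0}{e(n+1)}\,Z_Y(\alpha,\beta)\le Z_{Y\cup\{x\}}(\alpha,\beta)\le w_1Z_Y(\alpha,\beta).$$

*Proof.* Part (i) is the Brunn–Minkowski inequality. For (ii), contract the polytope towards $\alpha$.

For (iii), $Z_{Y\cup\{x\}}$ is the integral over $\mathcal O_Y(\alpha,\beta)$ of
$$\omega(f)=\min\Bigl(\beta(x),\min_{y>x}f(y)\Bigr)-\max\Bigl(\alpha(x),\max_{y<x}f(y)\Bigr).$$
This function is concave, with values in $[0,w_1]$. It is at least $w_0$ at the point $f_0=\alpha+w_0\mathbf 1_{\{y>x\}}$. Contract the polytope towards $f_0$ by the factor $n/(n+1)$. The image has at least $1/e$ of the volume, and on it $\omega\ge w_0/(n+1)$. ∎

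Fix $A\ge2$ and a $C^1$ function $\rho$ on $Q_3$ with $A^{-1}\le\rho\le A$ and $|D\rho|\le A$. A function $\phi\in C^2(Q_3)$ is *$A$-admissible* if
$$A^{-1}\le\partial_0\phi\le A,\qquad|\bar\nabla\phi|\le(1-A^{-1})\,\partial_0\phi,\qquad|D^2\phi|\le A .$$
Until the end of Section 4, constants $c,C>0$ depend only on $d$ and $A$, and $N$ is large in terms of these. Let $Y$ be a Poisson process on $Q_1$ with intensity $N\rho$, and put
$$G(\alpha,\beta)=\mathbb E\log Z_Y(\alpha,\beta).$$

**Lemma 3.2.** *Let $\alpha,\beta$ be monotone on $Q_2$, with $1/N\le\beta-\alpha\le C$.*

(i) *For Poisson processes on $Q_2$ with intensities $N\rho_1$ and $N\rho_2$, where $0\le\rho_i\le C$, the two values of $\mathbb E\log Z(\alpha,\beta)$ differ by at most $CN\log N\,\|\rho_1-\rho_2\|_1$.*

(ii) *$|\log Z_Y(\alpha,\beta)-G(\alpha,\beta)|\le N^{0.9}$ with probability at least $1-\exp(-N^{0.7})$.*

*Proof.* By Lemma 3.1(iii), adding a point to an $n$-point set changes $\log Z$ by at most $C\log(N+n)$.

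For (i), interpolate linearly between the intensities. The derivative of the expectation is the integral of the expected effect of adding a point, against $N(\rho_2-\rho_1)$ [14, Chapter 19].

For (ii), with probability $1-\exp(-N^{0.75})$ we have $\bigl||Y|-\mathbb E|Y|\bigr|\le N^{0.89}$. For such values of $|Y|$, the conditional mean of $\log Z_Y$ is within $CN^{0.89}\log N$ of $G$. Now apply the bounded differences inequality [15] given $|Y|$, with differences $C\log N$. ∎

We next compute $G$ for a thin tube around an admissible function $u$. The width of the tube is chosen to respect Lorentz transformations and dilations, so that symmetry determines the answer. Put
$$w_u=\langle Du\rangle\rho^{-1/d},\qquad\mathcal F(u)=\int_{Q_1}\rho\log\langle Du\rangle .$$

**Lemma 3.3.** *For $N^{-1/2}\le\delta\le c$ there is a number $G_0$ such that, for every $2A$-admissible $u$,*
$$G(u,u+\delta w_u)=G_0+N\mathcal F(u)+O(N\delta^{1/6}\log N).$$

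*Proof.* Let $R=[0,\delta^{5/6}]^d$. Define $g_0$ by $\mathbb E\log Z(z_0,z_0+\delta)=N|R|g_0$, for a Poisson process of intensity $N$ on $R$. Lemma 3.2(i) gives $|g_0|\le C\log N$.

Divide $Q_1$ into equal subcubes of side between $\delta^{2/3}$ and $2\delta^{2/3}$. Consider one of them, and let $\xi,\rho^*,w^*$ be the values of $Du,\rho,w_u$ at its center. Let $T$ be a Lorentz transformation composed with dilation by $(\rho^*)^{-1/d}$, chosen so that $\xi\cdot Tz=w^*z_0$. Both $T$ and its inverse have norm at most $C$. The map $T$ preserves the order and sends intensity $N$ to intensity $N\rho^*$. So on any translate of $TR$, at intensity $N\rho^*$,
$$\mathbb E\log Z(\xi\cdot z,\ \xi\cdot z+\delta w^*)=N\rho^*|TR|\,(g_0+\log w^*). \tag{4}$$

Pack the subcube with a lattice of translates of $TR$, at distance at least $C\delta$ from each other and from its boundary. This leaves a fraction $O(\delta^{1/6})$ uncovered. Do the same in every subcube.

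The functions $u$ and $u+\delta w_u$ are monotone. By Lemma 3.2(i), deleting the points outside the tiles changes $G$ by $O(N\delta^{1/6}\log N)$. If $x<y$ lie in different tiles, then $u(y)\ge u(x)+\delta w_u(x)$, so their relation imposes no constraint. Thus $Z$ now factorizes over the tiles.

On a tile, $u$ differs from an affine function with gradient $\xi$ by $O(\delta^{4/3})$, and $w_u=w^*+O(\delta^{2/3})$. So the tube lies between two affine tubes of widths $\delta w^*(1\pm C\delta^{1/3})$. By Lemma 3.1(ii), replacing it with the tube in (4) costs $O(\delta^{1/3})$ per point. Replacing $\rho$ with $\rho^*$ costs $O(\delta^{2/3}\log N)$ per expected point. Summing (4) over the tiles gives
$$G(u,u+\delta w_u)=N\int_{Q_1}\rho\,(g_0+\log w_u)+O(N\delta^{1/6}\log N),$$
and $\log w_u=\log\langle Du\rangle-\frac1d\log\rho$. ∎

## 4. An equation for birth times

For admissible $\phi$, set
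$$\theta_\phi=\rho\,\frac{(\partial_0\phi,\,-\bar\nabla\phi)}{\langle D\phi\rangle^2},\qquad\mathcal N\phi=\operatorname{div}\theta_\phi .$$
The field $\theta_\phi$ is the derivative of $\rho\log\langle\xi\rangle$ at $\xi=D\phi$. The equation $\mathcal N\phi=0$ is (2), written in conformally flat coordinates.

Suppose that $Q_3$ is a coordinate cube in a space–time, on which the causal order is the Minkowski order. Let $X$ be a random causal set in that space–time whose points in $Q_3$ form a Poisson process of intensity $N\rho$. We call $X\cap(Q_3\setminus Q_1)$ the *shell* and $X\cap Q_{1/2}$ the *core*. The following theorem says that birth times cannot be touched from above by a strict supersolution, or from below by a strict subsolution.

**Theorem 4.1.** *Let $\kappa=1/(104\,d(d+3))$. With probability at least $1-e^{-\sqrt N}$, the set $X\cap Q_3$ has the following property. For every stem $B\supseteq X\cap Q_3$, with probability at least $1-e^{-\sqrt N}$, the birth time $f=f_B$ satisfies both statements below, simultaneously for all $\lambda>0$ and all $A$-admissible $\phi$ with $|\phi(0)|\le N^A$.*

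(a) *If $\mathcal N\phi\ge N^{-\kappa}$ on $Q_3$, and $f\le\lambda\phi$ on the shell, then $f<\lambda\phi$ on the core.*

(b) *If $\mathcal N\phi\le-N^{-\kappa}$ on $Q_3$, and $f\ge\lambda\phi$ on the shell, then $f>\lambda\phi$ on the core.*

*Proof.* We use the scales
$$\varepsilon=N^{-\kappa},\quad\zeta=c\varepsilon,\quad r=\varepsilon^{d+3},\quad\tau=r^3,\quad\delta=r^{24},\quad k=r^{26},$$
so that $k^{-d}=N^{1/4}$. Let $Y=X\cap Q_1$. The main work is in the following claim.

**Claim.** *Fix an $A$-admissible $\phi$ with $\mathcal N\phi\ge\varepsilon$. With probability at least $1-\exp(-N^{0.6})$, the set $X\cap Q_3$ has this property. Prescribe monotone values on $B\setminus Y$ that are at most $\phi$ on the shell, and extend them to $Y$ uniformly at random among monotone extensions (assumed to have positive volume). Then $f\le\phi-3\zeta$ on the core with probability at least $1-\exp(-N^{0.9})$.*

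*Step 1: boundary conditions.* Add a constant so that $\phi(0)=0$. We may assume that each cube in $Q_3$ of a grid of mesh $k$ contains a point of $X$, since this fails with probability at most $\exp(-N^{0.7})$.

Let $\chi$ be a fixed smooth function with values in $[0,1]$, supported inside $Q_1$ and equal to 1 on $Q_{1/2}$. Put $\psi=\phi-4\zeta\chi$. If the constant in $\zeta$ is small enough, then $\psi$ is $\frac32A$-admissible and $\mathcal N\psi\ge\varepsilon/2$. Call $f$ *bad* if $f(x)\ge\psi(x)+\zeta$ for some $x$ in the core. This is an increasing event, and we must bound its probability.

Let $\Gamma$ be the boundary of $Q_1$ without its bottom face, and set
$$\beta^*(x)=C\delta+\inf\{\psi(z):z\in\Gamma,\ z\ge x\}.$$
Each $z\in\Gamma$ has a point of the shell above it within distance $Ck$. So the prescribed values impose upper bounds on $Y$ that are at most $\beta^*$.

They impose lower bounds that are at most $\psi$. Indeed, let $y<x$, where $x\in Y$ and $y\notin Y$. If $y\in Q_2$, then $f(y)\le\psi(y)\le\psi(x)$. Otherwise a causal curve from $y$ to $x$ meets $\partial Q_2$ at some $z$, and $x_0-z_0\ge1$. There is a point of the shell above $z$ within distance $Ck$, so $f(y)\le\psi(z)+Ck\le\psi(x)$.

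By Lemma 2.1, it suffices to bound the proportion of bad functions in $\mathcal O^*=\mathcal O_Y(\psi,\beta^*)$. This polytope contains $\mathcal O_Y(\psi,\psi+\delta w_\psi)$. Write $G_\psi=G(\psi,\psi+\delta w_\psi)$.

*Step 2: coarse profiles.* Extend $f\in\mathcal O^*$ to $Q_3$ by
$$F(z)=\max\bigl(\psi(z),\ \max\{f(x):x\in Y,\ x\le z\}\bigr).$$
Then $F$ is monotone, $|F|\le C$, $F=f$ on $Y$, and $F\ge\psi$. The definition of $\beta^*$ gives $F\le\psi+Cr$ within distance $r$ of $\Gamma$. Define
$$\alpha(z)=\max\{k\lfloor F(y)/k\rfloor:y\in k\mathbb Z^d\cap Q_3,\ y\le z\},\qquad\beta(z)=\alpha(z+Cke_0)+k .$$
These are monotone on $Q_2$, with $\alpha\le F\le\beta$ and $k\le\beta-\alpha\le C$. In particular $f\in\mathcal O_Y(\alpha,\beta)$.

All such pairs belong to a deterministic family of size at most $\exp(CN^{1/4}\log N)$. By Lemma 3.2(ii), we may assume that $\log Z_Y$ is within $N^{0.9}$ of its mean for each pair in the family, and also for $(\psi,\psi+\delta w_\psi)$. Since $N\varepsilon^{d+2}\ge N^{0.99}$, the Claim will follow once we show that
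$$G(\alpha,\beta)\le G_\psi-cN\varepsilon^{d+2} \tag{5}$$
whenever $(\alpha,\beta)$ comes from a bad $f$.

*Step 3: averaging over translations.* Let $g$ be the convolution of $\alpha$ with a standard mollifier supported in the ball of radius $r$. Then $g$ is monotone, $|Dg|\le C/r$ and $|D^2g|\le C/r^2$. The corresponding convolution of $\beta$ is at most $g+Ck/r$.

Translating $(\alpha,\beta)$ by a vector of length at most $r$ is equivalent to translating the intensity $N\rho\mathbf 1_{Q_1}$. By Lemma 3.2(i), this changes $G$ by at most $CNr\log N$. Averaging over translations and using Lemma 3.1(i), we get
$$G(\alpha,\beta)\le G(g,g+Ck/r)+CNr\log N. \tag{6}$$

*Step 4: interpolating towards $\psi$.* The function $u=(1-\tau)\psi+\tau g$ is within $Cr$ of $\psi$ in $C^2(Q_1)$. So it satisfies the bounds for $2A$-admissibility on $Q_1$, which is all that Lemma 3.3 uses. Concavity of $\langle\cdot\rangle$ gives $(1-\tau)w_\psi\le w_u$. By Lemma 3.1(i) and (ii),
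$$(1-\tau)G_\psi+\tau G(g,g+Ck/r)\le G(u,u+\delta w_u+C\tau k/r)\le G(u,u+\delta w_u)+\frac{CN\tau k}{r\delta}.$$
Apply Lemma 3.3 to $u$ and to $\psi$, and divide by $\tau$. Note that $\delta^{1/6}/\tau=k/(r\delta)=r$. Together with (6) and the concavity of $\mathcal F$, this gives
$$G(\alpha,\beta)\le G_\psi+N\,\frac{\mathcal F(u)-\mathcal F(\psi)}{\tau}+CNr\log N\le G_\psi+N\int_{Q_1}\theta_\psi\cdot D(g-\psi)+CNr\log N .$$

With $\mathbf n$ the outward normal, the last integral equals
$$\int_{\partial Q_1}(\theta_\psi\cdot\mathbf n)(g-\psi)-\int_{Q_1}(\mathcal N\psi)(g-\psi).$$
We have $g\ge\psi-Cr$ on $Q_1$ and $g\le\psi+Cr$ on $\Gamma$. On the bottom face, $\theta_\psi\cdot\mathbf n<0$. So the boundary term is at most $Cr$.

As $f$ is bad and $F$ is monotone, $g\ge\psi+\zeta/4$ on some ball of radius $c\zeta$ in $Q_1$. Hence $\int_{Q_1}(\mathcal N\psi)(g-\psi)\ge c\varepsilon^{d+2}-Cr$. This proves (5), and the Claim.

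*Step 5: uniformity.* The functions $\phi$ allowed in (a) are uniformly Lipschitz. So they have a subset of size at most $\exp(N^{1/4})$ that is $\zeta$-dense in the supremum norm. For each $\phi'$ in this subset, let $\lambda'$ be the least positive number with $f\le\lambda'(\phi'+\zeta)$ on the shell, if there is one. It is determined by the values of $f$ off $Y$.

Apply the Claim to $f/\lambda'$ and $\phi'+\zeta$, and take a union bound. With the required probability, $f\le\lambda'(\phi'-2\zeta)$ on the core for every such $\phi'$. Now suppose $f\le\lambda\phi$ on the shell, and choose $\phi'$ within $\zeta$ of $\phi$. Then $\lambda'\le\lambda$. Since $f>0$, it follows that $f\le\lambda(\phi'-2\zeta)<\lambda\phi$ on the core. This is (a).

Replacing $z$ by $-z$ and $f$ by $-f$ turns the Claim into its analogue for subsolutions. For (b), we may assume that $\phi$ is positive somewhere on the core. Then $\phi'-\zeta$ is positive somewhere on the shell, so there is a largest $\lambda'$ with $f\ge\lambda'(\phi'-\zeta)$ on the shell, and $\lambda'\ge\lambda$. We obtain $f\ge\lambda'(\phi'+2\zeta)$ on the core. This exceeds $\lambda\phi$ wherever $\phi>0$, and at other points there is nothing to prove. ∎

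## 5. Expanding universes

We return to the space–time $M$. The first alternative in (1) will be handled by Lemma 2.3. **Throughout Sections 5 and 6, $a$ is regular and $\liminf q>-1$.** Constants may now depend on $a$ and $\varrho$.

Let $V(t)=\varrho\int_0^ta^m$, and use $\sigma=\log V$ as the time coordinate. Put $\ell=V/(\varrho a^d)$. Then $X$ has intensity $e^\sigma d\sigma\,dx$, and the light cones are given by $|dx|=\ell\,d\sigma$. Primes denote derivatives in $\sigma$.

**Lemma 5.1.** *There is a $\gamma\in(0,1)$ such that, for large $\sigma$,*
$$|\ell'|+|\ell''|\le C\ell,\qquad\ell\le V,\qquad V\ell^m\ge V^\gamma .$$
*Moreover, $I<\infty$ if and only if $\int^\infty\ell^2\,d\sigma<\infty$.*

*Proof.* The derivative of $1/H$ in $t$ is $1+q$, which is bounded. So $H\ge c/t$ and $a\to\infty$, which gives $\ell\le V$.

The derivative of $\dot V/H$ in $t$ is $(d+q)\dot V$. Hence $\Omega=HV/\dot V$ is eventually bounded above and away from zero. Direct calculation gives
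$$(\log\ell)'=1-d\,\Omega,\qquad\Omega'=\Omega\bigl(1-(d+q)\Omega\bigr),\qquad V\ell^m=\varrho\,(\Omega/H)^d,$$
$$(\log H^{-1})'=(1+q)\Omega\ge c,\qquad\ell^2\,d\sigma=\frac{\Omega\,dt}{a\dot a}.$$
All the assertions follow. ∎

On the torus, we assume until Section 7 that $\ell$ is bounded for large $\sigma$, and we interpret $|x|$ as $0$.

**Lemma 5.2.** *Fix a small $h>0$. Almost surely, the following hold for all large $s$.*

(i) *Let $J\subset[s-1/h,s+1]$ be an interval of length at least $h$, and let $Q\subset\{|x|\le e^{22s}\}$ be a spatial cube of side at least $h\ell(s)$. Then $|X\cap(J\times Q)|$ is at least $e^{-h}$ times its mean.*

(ii) *If $\ell$ is bounded for large $\sigma$, then each point $(s,x)$ with $|x|\le e^{22s}$ has at most $e^{2s}$ elements of $X$ below it.*

*Proof.* For each integer $j$, consider $s\in[j,j+1]$. In (i), approximate $J\times Q$ from inside by cells of a grid whose sides are small constant multiples of $h$ and $h\ell(j)$. There are at most $e^{Cj}$ cells, each with mean at least $ce^{\gamma j}$.

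In (ii), each point in question lies below one of $e^{Cj}$ grid points at time $j+2$, and the past of each of these has mean at most $Ce^jj^m$. In both cases, Chernoff's bound and the Borel–Cantelli lemma finish the proof. ∎

We refer to $\partial_\sigma$ and $\ell\nabla$ as *scaled derivatives*, where $\nabla$ is the spatial gradient. For a $C^2$ function $\phi$, write $p=\phi_\sigma/V$ and $b=\ell\nabla\phi/V$, and define
$$\mathcal M\phi=(p^2+|b|^2)p_\sigma+(p^2-|b|^2)\,\ell\nabla\!\cdot b-2p\,b\cdot(b_\sigma+\ell\nabla p)+2\ell\sum_{i,j}b_ib_j\partial_ib_j. \tag{7}$$
Expanding the derivatives shows that
$$\partial_\sigma\frac{p}{p^2-|b|^2}-\ell\nabla\!\cdot\frac{b}{p^2-|b|^2}=-\frac{\mathcal M\phi}{(p^2-|b|^2)^2}. \tag{8}$$

For $y=(\sigma,x)$, let $R_h(y)$ be the set of points within $h$ of $y$ in time and within $h\ell(\sigma)$ of $y$ in space. Put $\kappa'=\gamma\kappa/2$. Given $A$ and $h\le1$, call $\phi$ an *upper barrier at $y$* if some positive multiple of it satisfies the following on $R_h(y)$:

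* $A^{-1}\le p\le A$, $|b|\le p/2$ and $|\phi|\le V^A$;
* the scaled first derivatives of $p$ and $b$ are at most $A$ in size;
* $\mathcal M\phi\le-V^{-\kappa'}/A$.

A *lower barrier* is defined in the same way, with $\mathcal M\phi\ge V^{-\kappa'}/A$ as the last condition.

**Corollary 5.3.** *Fix $A$, $h$ and $\varepsilon>0$. Almost surely there is a $\sigma_0$ such that, for every stem $B$, the following holds for $f=f_B$ with probability at least $1-\varepsilon/2$. Let $y\in B$ have $\sigma\ge\sigma_0$, $|x|\le V^{21}$ and $X\cap R_h(y)\subseteq B$.*

(a) *If $\phi$ is an upper barrier at $y$, and $f\le\phi$ on $X\cap R_h(y)$, then $f(y)<\phi(y)$.*

(b) *If $\phi$ is a lower barrier at $y$, and $f\ge\phi$ on $X\cap R_h(y)$, then $f(y)>\phi(y)$.*

*Proof.* Fix a small constant $h_1$. Near a point $(\sigma^*,x^*)$, where $V=V^*$ and $\ell=\ell^*$, use the coordinates
$$z_0=\frac1{h_1\ell^*}\int_{\sigma^*}^\sigma\ell,\qquad\bar z=\frac{x-x^*}{h_1\ell^*}.$$
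For small $h_1$, the cube $Q_3$ carries the Minkowski order and lies in $R_h(y)$ for every $y\in Q_{1/2}$. The intensity is $N\rho$, where
$$N=V^*(\ell^*)^m\ge(V^*)^\gamma,\qquad\rho=h_1^d\,\frac{V\ell^*}{V^*\ell}.$$

For $\tilde\phi=\phi/V^*$, we have $D\tilde\phi=h_1^{1-d}\rho\,(p,b)$. So $\mathcal N\tilde\phi$ is $h_1^d\,\ell^*/\ell$ times the left side of (8). By Lemma 5.1, a suitably normalized barrier therefore meets the hypotheses of Theorem 4.1, with a larger constant in place of $A$, once $\sigma^*$ is large.

The region $j\le\sigma\le j+1$, $|x|\le V^{21}$ is covered by at most $e^{Cj}$ cubes $Q_{1/2}$ of this kind. For each of them, both failure probabilities in Theorem 4.1 are at most $\exp(-e^{\gamma j/3})$. Apply the Borel–Cantelli lemma to the first and a union bound to the second. ∎

## 6. Bounds on birth times

We begin with the convergent case. For a large parameter $L$, let $w=(L^2+|x|^2)^{1/2}$; on the torus this is the constant $L$.

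* On $\mathbb R^m$, put $W=w^d$ and $W_1=w^{d+1/2}$.
* On $\mathbb T^m$, let $W$ be any smooth positive function not depending on $L$, and put $W_1=L^{1/2}$.

In both cases $1/W$ is integrable.

**Proposition 6.1.** *Suppose $I<\infty$. There is a constant $C_*$, independent of $W$, with the following property. Almost surely there are numbers $L$ and $\sigma_1$, and stems $B_T$ increasing to $X$, such that for all large $T$, with probability at least $2/3$,*
$$f_{B_T}\le C_*\,\|1/W\|_1\,(2VW+W_1)\qquad\text{on }B_T\cap\{\sigma\ge\sigma_1\}.$$

*Proof.* By Lemma 5.1, $\ell\to0$. For a constant $K$ to be chosen, let
$$j(\sigma)=\int_\sigma^\infty(K\ell^2+V^{-\kappa'}).$$
Take $\sigma_1$ so large that $j\le1$ for $\sigma\ge\sigma_1$. On this range define
$$U(\sigma)=e^{\sigma_1}+\int_{\sigma_1}^\sigma e^s(1+j(s))\,ds,\qquad\phi=WU+W_1 .$$
Then $V\le U\le2V$, and
$$p=W(1+j),\qquad p_\sigma=-W(K\ell^2+V^{-\kappa'}),\qquad b=\frac\ell V\,(U\nabla W+\nabla W_1).$$

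The first two spatial derivatives of $W$ and $W_1$ are $O(W)$. So $b$, $b_\sigma$ and $\ell\nabla p$ are $O(\ell W)$, and $\ell\nabla b=O(\ell^2W)$. The implied constants do not depend on $L$ or $K$. By (7), a large enough $K$ gives $\mathcal M\phi\le-W^3V^{-\kappa'}$.

Increase $\sigma_1$, independently of $L$, so that $|b|\le p/2$, $\ell|\nabla W|\le W$, and the scaled derivatives of $p$ and $b$ are at most $2W$. Then $\phi$ is monotone. It varies on any $R_1(y)\subset\{\sigma\ge\sigma_1\}$ by a factor of at most $C_0$, where $C_0\ge2$ does not depend on $W$.

Call a point with $\sigma\ge\sigma_1$ *high* if $V\ge w^{1/20}$, and *low* otherwise. For large $L$, a high point $y$ has $\sigma$ large and $|x|\le V^{20}$. Dividing $\phi$ by $W(y)$ shows that it is an upper barrier at $y$, with $h=1$ and with $A$ independent of $L$.

Let $B_T$ consist of the points of $X$ in or below the region $\{\sigma\ge\sigma_1,\ \phi\le T\}$. The region has mean number of points at most $T\|1/W\|_1$, and the rest of its past has mean $O(T^{m/d})$. So $n=|B_T|\le2T\|1/W\|_1$ for large $T$. Write $f=f_{B_T}$.

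We next show that a low point is unlikely to maximize $f/\phi$. Let $y\in X$ be low, write $w=w(y)$, and put $s=\frac1{20}\log w$. By Lemma 5.2, for large $L$ we can choose $z(y)\in X$ close to $(s+2,x(y))$, with at least $8d$ elements between $y$ and $z(y)$, and with $|D(z(y))|\le Cw^{1/10}$. The spatial distance between the two points is bounded, and $W_1$ dominates $\phi$ at both. Specifically,
$$\phi(z(y))\le\bigl(1+O(w^{-9/20})\bigr)\phi(y)\le(1+w^{-2/5})\,\phi(y).$$

Suppose $z(y)\in B_T$. By Lemma 2.1, $f(y)/f(z(y))$ is stochastically at most the $8d$th largest of $|D(z(y))|$ independent uniform variables on $[0,1]$. Hence
$$\mathbb P\Bigl(\frac{f(y)}{\phi(y)}\ge\frac{f(z(y))}{\phi(z(y))}\Bigr)\le\bigl(Cw^{1/10}w^{-2/5}\bigr)^{8d}\le w^{-2d}. \tag{9}$$
The sum of $w^{-2d}$ over all low points of $X$ has expectation at most $\int_\Sigma w^{1/20-2d}$, which tends to 0 as $L\to\infty$. So a.s. there are arbitrarily large $L$ for which the sum is below $1/6$. Fix such an $L$.

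With probability at least $2/3$, the conclusion of Corollary 5.3 holds and none of the events in (9) occurs. Suppose so, and let $y$ maximize $f/\phi$ over $B_T\cap\{\sigma\ge\sigma_1\}$. Assume that $\phi(y)<T/C_0$.

* If $y$ is low, then $z(y)\in B_T$ has a larger ratio, which is impossible.
* If $y$ is high, then $X\cap R_1(y)\subseteq B_T$. Applying Corollary 5.3(a) to $(f(y)/\phi(y))\,\phi$ gives a contradiction.

Therefore $\phi(y)\ge T/C_0$, and the maximum ratio is at most $C_0n/T\le2C_0\|1/W\|_1$. ∎

We turn to the divergent case. For a given $\sigma_0$, put
$$\Psi=(|x|^2+V^2)^{1/4}+V^{1-\kappa'}+2e^{\sigma_0},\qquad\Phi=V-\Psi .$$
A point with $\Psi<2V$ has $\sigma>\sigma_0$ and $|x|<4V^2$. Write $|\Sigma|$ for the volume of space, which is $1$ or $\infty$.

**Proposition 6.2.** *Suppose $I=\infty$, and fix $0<\varepsilon<1/40$. Almost surely there is a $\sigma_0$ with the following property. For every finite $\Lambda$ with $0<\Lambda\le(1-20\varepsilon)|\Sigma|$, and every $s_0\ge\sigma_0$, there is a stem $B_0$ such that each stem $B\supseteq B_0$ satisfies*
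$$\mathbb P\bigl(f_B\ge\Lambda\Phi\text{ on }B\cap\{\sigma\le s_0\}\bigr)\ge1-\varepsilon .$$

*Proof.* We shall choose constants $\vartheta,K,\tau,h,A$, depending on $\varepsilon$ but not on $\Lambda$ or $s_0$, and then take $\sigma_0$ large. We work on the event that (3) and the conclusion of Corollary 5.3 hold for $f=f_B$. The proof consists of iterating the following statement.

$(*)$ *Suppose that $\sigma_0\le s'\le s$, that $0<\lambda\le(1-20\varepsilon)|\Sigma|$, and that $\int_{s'}^s\ell^2\ge K\lambda^{2/m}$. Suppose $B$ contains all points of $X$ with $\sigma\le s+1$ and $|x|\le e^{3s}$. If $f\ge\lambda\Phi$ on $\{\sigma\le s\}$, then $f\ge(1+\tau\varepsilon)\lambda\Phi$ on $\{\sigma\le s'\}$.*

To deduce the proposition, let $\lambda_i=(1+\tau\varepsilon)^{-i}\Lambda$. By Lemma 5.1 we can choose $s_0<s_1<\cdots$ with $\int_{s_{i-1}}^{s_i}\ell^2=K\lambda_i^{2/m}$. These amounts are summable, so the $s_i$ are bounded by some $s_\infty$. Let $B_0$ contain the points required in $(*)$ for $s=s_\infty$.

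Only finitely many points with $\sigma\le s_\infty$ have $\Phi>0$. So $f\ge\lambda_i\Phi$ on $\{\sigma\le s_i\}$ for some large $i$. Applying $(*)$ $i$ times gives the result. It remains to prove $(*)$.

*Step 1: early births occupy little space.* Put $t=\lambda e^{s+\varepsilon}$. Let $E$ be the set of $x$ with $|x|\le e^{3s}$ such that $(s-\varepsilon,x)$ lies below some $y\in B$ with $f(y)<t$.

Tile $\Sigma$ by cubes of side between $h\ell(s)$ and $2h\ell(s)$, where $h$ is small compared with $\varepsilon$. If a cube $Q$ meets $E$, then the whole column $\{\sigma\le s-2\varepsilon\}\times Q$ lies below such a $y$. By Lemma 5.2(i), the column contains at least $e^{s-3\varepsilon}|Q|\ge k_0$ points of $X$. They all lie in $B$ and have $f<t$. Summing over these cubes and using (3), we get $e^{s-3\varepsilon}|E|\le e^\varepsilon t$. Thus
$$|E|\le e^{5\varepsilon}\lambda. \tag{10}$$

*Step 2: the linearized equation.* Modify $\ell$ at early times so that $|\ell'|+|\ell''|\le C\ell$ on all of $\mathbb R$. Let
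$$\mathcal L=\partial_\sigma^2+\partial_\sigma+\ell^2\Delta .$$
Let $S$ be the diffusion with generator $\partial_\sigma^2+\partial_\sigma$, started at $\sigma$. Let $\Theta$ be the integral of $\ell(S)^2$ up to the a.s. finite time at which $S$ reaches $s+\vartheta$. With $\mathcal B$ an independent Brownian motion with generator $\Delta$, put
$$u(\sigma,x)=\mathbb P(x+\mathcal B_\Theta\notin E).$$
Then $0\le u\le1$ and $\mathcal Lu=0$ for $\sigma<s+\vartheta$. We need two estimates on $u$.

First, suppose $y\in B$ has $s-\vartheta\le\sigma\le s$, $\Psi<2V$ and $f(y)<t$. If $\vartheta\le\varepsilon/2$, then $E$ contains the ball of radius $c\varepsilon\ell(s)$ about $x(y)$. From such a starting point, $\Theta/\ell(s)^2\to0$ in probability as $\vartheta\to0$, uniformly in $s$. So we may fix $\vartheta$ such that
$$u(y)\le\varepsilon\quad\text{for all such }y. \tag{11}$$

Second, suppose $\sigma\le s'$. For each level $\sigma^{(i)}=s-i\vartheta\ge s'$, with $i\ge0$, let $\zeta_i$ be the time from the first visit of $S$ to $\sigma^{(i)}$ until it has moved a distance $\vartheta$ from there. These time intervals are disjoint, and the $\zeta_i$ are identically distributed positive variables. We have
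$$\Theta\ge c\sum_i\ell(\sigma^{(i)})^2\zeta_i,\qquad\sum_i\ell(\sigma^{(i)})^2\ge c\int_{s'}^s\ell^2 .$$
By Markov's inequality, the indices with $\zeta_i<\eta$ carry more than half of the total weight $\sum_i\ell(\sigma^{(i)})^2$ with probability at most $2\,\mathbb P(\zeta_0<\eta)$. So there is a $c_1=c_1(\varepsilon)>0$ such that $\Theta\ge c_1K\lambda^{2/m}$ with probability at least $1-\varepsilon$.

The density of $\mathcal B_\Theta$, given $\Theta$, is at most $\bigl(|\Sigma|^{-1/m}+(4\pi\Theta)^{-1/2}\bigr)^m$. By (10), for large $K$,
$$1-u\le\varepsilon+e^{5\varepsilon}\Bigl((\lambda/|\Sigma|)^{1/m}+(4\pi c_1K)^{-1/2}\Bigr)^m\le\varepsilon+e^{5\varepsilon}(1-19\varepsilon).$$
Therefore
$$u\ge3\varepsilon\quad\text{on }\{\sigma\le s'\}. \tag{12}$$

*Step 3: a lower barrier.* After rescaling space by $\ell$, the operator $\mathcal L$ is locally uniformly elliptic with Lipschitz coefficients. It also commutes with $\nabla$. The interior Schauder estimates [11, Chapter 6] therefore bound the scaled derivatives of $u$ and $\ell\nabla u$, up to order two, on $\{\sigma\le s\}$. The bounds depend only on $\vartheta$ and the space–time.

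To absorb the nonlinear terms of (7), we use Bernstein's device of adding a squared gradient. We have
$$\mathcal L(u^2)\ge2\ell^2|\nabla u|^2,\qquad\mathcal L(|\nabla u|^2)\ge2|\nabla u_\sigma|^2 .$$
The second inequality and the bounds on $\ell'$ and $\ell''$ give $\mathcal L(\ell^2|\nabla u|^2)\ge\ell^2|\nabla u_\sigma|^2-C_2\ell^2|\nabla u|^2$, for some $C_2\ge1$. Hence $g=\ell^2|\nabla u|^2+C_2u^2$ satisfies
$$\mathcal Lg\ge\mathcal E,\qquad\text{where}\quad\mathcal E=\ell^2\bigl(|\nabla u|^2+|\nabla u_\sigma|^2\bigr).$$
The function $g$ and its scaled derivatives up to order two are bounded. Each term of $\ell\nabla g$ or $\ell\nabla g_\sigma$ is a bounded quantity times a component of $\ell\nabla u$ or $\ell\nabla u_\sigma$, so both are $O(\sqrt{\mathcal E})$.

For a small $\tau\le\varepsilon$, define on $\{\sigma\le s\}$
$$v=\tau(u-\varepsilon)+\tau^{3/2}(g-\sup g),\qquad\phi=V(1+v)-\Psi .$$
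Then $\mathcal Lv\ge\tau^{3/2}\mathcal E$, while $|\ell\nabla v|^2+|\ell\nabla v_\sigma|^2\le C\tau^2\mathcal E$.

Since $\ell\le V$, the term $(|x|^2+V^2)^{1/4}$ contributes $O(V^{-1/2})$ to $p$, to $b$ and to their scaled derivatives. Up to these errors, $b=\ell\nabla v$ and $p=1+\tilde v+\tilde v_\sigma$, where $\tilde v=v-V^{-\kappa'}$. Substituting into (7) gives
$$\mathcal M\phi\ge p^2\bigl(\mathcal Lv+\kappa'(1-\kappa')V^{-\kappa'}\bigr)-C\bigl(|\ell\nabla v|^2+|\ell\nabla v_\sigma|^2\bigr)-CV^{-1/2}.$$
For small $\tau$ and large $\sigma$, this is at least $cV^{-\kappa'}$. So, with $h\le\vartheta$ and a suitable $A$, the function $\phi$ is a lower barrier at every point with $\sigma\le s-\vartheta$ and $\phi>0$.

*Step 4: comparison.* We first check that $f(y)\ge\lambda\phi(y)$ when $s-\vartheta\le\sigma\le s$. We may assume $\phi(y)>0$, so that $\Psi<2V$. If $f(y)\ge t$, then $f(y)\ge\lambda(1+\varepsilon)V\ge\lambda\phi(y)$. If $f(y)<t$, then $v(y)\le0$ by (11), and $f(y)\ge\lambda\Phi(y)\ge\lambda\phi(y)$ by hypothesis.

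Now minimize $f/\phi$ over the finitely many points of $X$ with $\sigma\le s$ and $\phi>0$. If the minimum were less than $\lambda$, it would be attained at a point with $\sigma<s-\vartheta$. That contradicts Corollary 5.3(b). So $f\ge\lambda\phi$ on $\{\sigma\le s\}$.

For small $\tau$, (12) gives $v\ge\tau\varepsilon$ on $\{\sigma\le s'\}$. There $\phi\ge(1+\tau\varepsilon)\Phi$, and $(*)$ follows. ∎

## 7. Existence and uniqueness of order-invariant measures

We now assume only that $a$ is regular, and prove the two main theorems.

**Theorem 7.1.** *Let $\Sigma=\mathbb R^m$.*

(i) *If $I<\infty$, then a.s. $X$ admits a faithful order-invariant measure.*

(ii) *If $I=\infty$, then a.s. $X$ admits no order-invariant measure.*

**Theorem 7.2.** *Let $\Sigma=\mathbb T^m$. Almost surely, $X$ admits a faithful order-invariant measure. If $I=\infty$, it is a.s. the only order-invariant measure on $X$. If $I<\infty$, there is a.s. more than one.*

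We first dispose of the case $\limsup q<0$. Here $\dot a\ge ca^c$ for large $t$, since $d\log\dot a/d\log a=-q$. So both $I$ and $\int_1^\infty dt/a$ are finite.

**Lemma 7.3.** *Suppose $\int_1^\infty dt/a<\infty$. Then a.s. $X$ admits a faithful order-invariant measure, and also one that is not faithful.*

*Proof.* Let $R(t)=\int_t^\infty du/a(u)$. For $x_0$ in a countable dense subset of $\Sigma$, let $Y$ be the set of points $(t,x)\in X$ with $\operatorname{dist}(x,x_0)<R(t)$. These sets are proper down-sets, and they cover $X$.

As $H$ is eventually nonincreasing, $a(t)R(t)\ge1/H(t)\ge c$ for large $t$. So each $Y$ is a.s. infinite. It has finitely many points before any given time. Since $R(t)\to0$, all its sufficiently late points lie above any given $y\in Y$. Lemma 2.3 therefore applies both to $X$ and to $Y$. A faithful measure on $Y$ is an order-invariant measure on $X$ that is not faithful. ∎

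From now on we may assume that $\liminf q>-1$, so that Sections 5 and 6 apply.

*Proof of Theorem 7.1.* (i) We apply Lemma 2.2 to the stems $B_T$ of Proposition 6.1. Each $y\in X$ lies below an element with $\sigma\ge\sigma_1$. So there is a $t_y$ such that $f_{B_T}(y)\le t_y$ with probability at least $2/3$, for all large $T$.

The uniform measure on a polytope is log-concave. Borell's inequality [2] therefore gives $\mathbb P(f_{B_T}(y)>ut_y)\le2^{-u/2}$ for $u\ge1$. This proves condition (i) of Lemma 2.2.

Only finitely many $z>y$ occur before any given time, and the late ones satisfy $|x|\le CV$. By Lemma 5.2(i), $|D(z)|\to\infty$ along these elements. This proves condition (ii).

(ii) Apply Proposition 6.2 with $\varepsilon=1/100$, and let $S=\{y\in X:\Phi(y)\ge1\}$. Suppose that $\mu$ is an order-invariant measure on $X$.

Fix $k$ and $s_0$. Take $\Lambda>20k$, and let $B_0$ be the stem given by the proposition. Let $B$ be any stem with $|B|\ge\max(k,|B_0|)$, and put $B'=B\cup B_0$. Since $B$ is a down-set of $B'$ and $|B'|\le2|B|$, Lemma 2.1 shows that $f_{B'}$ is stochastically smaller than $2f_B$ on $B$. So, with probability at least $0.99$, $f_B>10k$ on $B\cap S\cap\{\sigma\le s_0\}$.

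The $k$th smallest value of $f_B$ is at most $10k$ with probability at least $0.9$. Under $\nu^B$, therefore, the first $k$ elements meet $S\cap\{\sigma\le s_0\}$ with probability at most $0.11$. Conditioning on $\Xi_n$ for large $n$ gives the same bound under $\mu$. Letting $k,s_0\to\infty$, we obtain
$$\mu(\Xi\cap S\ne\emptyset)\le0.11 .$$

On the other hand, $\Xi$ a.s. contains an infinite chain, by Lemma 2.4. Along such a chain $\sigma\to\infty$, and $|x|\le CV$ because $\ell\le V$. Hence $\Psi=o(V)$, and the chain eventually enters $S$. This is a contradiction. ∎

*Proof of Theorem 7.2.* If $\int_1^\infty dt/a<\infty$, then existence follows from Lemma 7.3. Otherwise each element of $X$ is incomparable with only finitely many others, and Lemma 2.3 applies with $Y_j=X$.

*Suppose $I<\infty$.* Given an open ball $O\subset\mathbb T^m$, choose $W$ with $\|1/W\|_1=1$ and $\int_O1/W\ge1/2$. As in the previous proof, Proposition 6.1 and Lemma 2.2 give a faithful order-invariant measure $\mu_O$.

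For large $t$, at least $t/(5C_*)$ points of $X$ satisfy
$$x\in O,\qquad\sigma\ge\sigma_1,\qquad C_*(2VW+W_1)\le t .$$
For large $T$, these points all have rank at most $2t$ under $\nu^{B_T}$ with probability at least $1/2$. The same holds under $\mu_O$, because the position of $y$ in the list of Lemma 2.2 is at most $r(y)$.

So, for large integers $t$, the expected number of points of $\Xi_{2t}$ with $x\in O$ is at least $t/(10C_*)$ under $\mu_O$. The constant $C_*$ does not depend on $O$. If we take more than $20C_*$ disjoint balls, the measures $\mu_O$ cannot all be equal.

*Suppose $I=\infty$.* By Lemma 5.1, $\int^\infty dt/a=\int^\infty\ell\,d\sigma=\infty$, since a finite value would force $\ell\to0$ and hence $I<\infty$. So every sufficiently large stem contains any given finite set. Let $C_s=X\cap\{\sigma\le s\}$, so that $|C_s|\sim e^s$.

We claim that, for each $\varepsilon>0$, there are arbitrarily large $s$ such that every sufficiently large stem $B$ satisfies
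$$\mathbb P\bigl(f_B\ge(1-\varepsilon)|C_s|\text{ on }B\setminus C_s\bigr)\ge1-\varepsilon. \tag{13}$$
Let $\varepsilon'$ be much smaller than $\varepsilon$. If $\ell$ is unbounded as $\sigma\to\infty$, choose $s$ with $\ell(s)$ large. Every element outside $C_s$ is then above all of $C_{s-\varepsilon'}$, and (13) follows from (3).

If $\ell$ is bounded, then by Lemma 5.2(i) every element outside $C_s$ is above an element with $s-\varepsilon'\le\sigma\le s$. Now (13) follows from Proposition 6.2, applied with $\varepsilon'$ and $\Lambda=1-20\varepsilon'$, because $\Phi/V\to1$.

Fix $k$ and a large $t$, and take $s$ large. Write $f=f_B$ and $g=(1-\varepsilon)f_{C_s}$. The event $E$ in (13) depends only on the values of $f$ outside $C_s$. By Lemma 2.1, we can couple $f$ and $g$ so that $f\ge g$ on $C_s$ whenever $E$ occurs. Set $g=\infty$ off $C_s$, and consider
$$\Delta=\sum_{y\in B}(t-g(y))_+-\sum_{y\in B}(t-f(y))_+ .$$
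On $E$, the contribution of every $y$ to $\Delta$ is nonnegative. The two sums have means $t^2/(2(1-\varepsilon))$ and $t^2/2$, and their second moments are bounded in terms of $t$. Hence $\mathbb E(\Delta\mathbf 1_E)\le C_t\sqrt\varepsilon$.

So, with probability at least $1-\varepsilon-C_t\varepsilon^{1/4}$, the functions $\min(f,t)$ and $\min(g,t)$ differ everywhere by at most $\varepsilon^{1/4}$. If $t$ is large and then $\varepsilon$ is small, the $k+1$ smallest values of $g$ are, with probability close to 1, below $t-1$ and more than $2\varepsilon^{1/4}$ apart. When both events occur, $f$ and $g$ give the same first $k$ elements in the same order.

Thus the law of the first $k$ elements under $\nu^B$ is as close as we wish to their law under $\nu^{C_s}$, uniformly over all sufficiently large stems $B$. Under any order-invariant measure, this law is a mixture of the laws given by $\nu^B$ with $|B|=n$, for every $n$. Any two order-invariant measures therefore agree on the first $k$ elements. As $k$ was arbitrary, they are equal. ∎

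Finally, we translate Theorem 7.1 into the setting of [7], where the causal set is itself random and its elements carry labels from $[0,1]$.

**Corollary 7.4.** *Let $\Sigma=\mathbb R^m$. If $I<\infty$, there is an order-invariant causet process whose output, apart from its labels, is distributed as $X$. If $I=\infty$, there is a Borel set $\mathcal X$ of configurations, with $\mathbb P(X\in\mathcal X)=1$, such that the output of any order-invariant causet process is a.s. isomorphic to no member of $\mathcal X$.*

*Proof.* Suppose $I<\infty$. The pairs consisting of a configuration and a faithful order-invariant measure on it form a Borel set. The Jankov–von Neumann theorem [13, Theorem 18.1] gives a universally measurable choice of such a measure $\mu_X$ for almost every $X$. Label the points using a Borel isomorphism from $M$ to $[0,1]$, and average $\mu_X$ over $X$. A mixture of order-invariant measures is order-invariant.

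Suppose $I=\infty$. Let $\mathcal X$ be a Borel set of full measure whose members have no maximal element and admit no order-invariant measure. By [7, Corollary 7.6], every order-invariant process is a mixture of extremal ones. By [7, Theorem 8.1], an extremal process a.s. generates one fixed causal set, apart from the labels on certain infinite antichains of maximal elements. If this causal set were isomorphic to a member of $\mathcal X$, there would be no such antichains. The process would then be an order-invariant measure on that fixed causal set, which is impossible. ∎

## References

[1] Barles, G. and Souganidis, P. E. (1991). Convergence of approximation schemes for fully nonlinear second order equations. *Asymptotic Anal.* **4** 271–283.

[2] Borell, C. (1974). Convex measures on locally convex spaces. *Ark. Mat.* **12** 239–252.

[3] Beran, T., Braun, M., Calisti, M., Gigli, N., McCann, R. J., Ohanyan, A., Rott, F. and Sämann, C. (2024). A nonlinear d'Alembert comparison theorem and causal differential calculus on metric measure spacetimes. arXiv:2408.15968.

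[4] Braun, M., Gigli, N., McCann, R. J., Ohanyan, A. and Sämann, C. (2024). An elliptic proof of the splitting theorems from Lorentzian geometry. arXiv:2410.12632.

[5] Brightwell, G. (1988). Linear extensions of infinite posets. *Discrete Math.* **70** 113–136.

[6] Brightwell, G. and Georgiou, N. (2010). Continuum limits for classical sequential growth models. *Random Structures Algorithms* **36** 218–250.

[7] Brightwell, G. and Luczak, M. (2011). Order-invariant measures on causal sets. *Ann. Appl. Probab.* **21** 1493–1536.

[8] Brightwell, G. and Luczak, M. (2012). Order-invariant measures on fixed causal sets. *Combin. Probab. Comput.* **21** 330–357.

[9] Brightwell, G. and Luczak, M. (2015). The mathematics of causal sets. arXiv:1510.05612.

[10] Cohn, H., Kenyon, R. and Propp, J. (2001). A variational principle for domino tilings. *J. Amer. Math. Soc.* **14** 297–346.

[11] Gilbarg, D. and Trudinger, N. S. (2001). *Elliptic Partial Differential Equations of Second Order.* Springer, Berlin.

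[12] Kahn, J. and Linial, N. (1991). Balancing extensions via Brunn–Minkowski. *Combinatorica* **11** 363–368.

[13] Kechris, A. S. (1995). *Classical Descriptive Set Theory.* Springer, New York.

[14] Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process.* Cambridge Univ. Press, Cambridge.

[15] McDiarmid, C. (1989). On the method of bounded differences. In *Surveys in Combinatorics, 1989* 148–188. Cambridge Univ. Press, Cambridge.

[16] Preston, C. J. (1974). A generalization of the FKG inequalities. *Comm. Math. Phys.* **36** 233–241.

[17] Rideout, D. P. and Sorkin, R. D. (2000). Classical sequential growth dynamics for causal sets. *Phys. Rev. D* **61** 024002.

[18] Sjöstrand, J. (2023). Monotone subsequences in locally uniform random permutations. *Ann. Probab.* **51** 1502–1547.

[19] Stanley, R. P. (1986). Two poset polytopes. *Discrete Comput. Geom.* **1** 9–23.

[20] Sun, W. (2018). Dimer model, bead model and standard Young tableaux: finite cases and limit shapes. arXiv:1804.03414.
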